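\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bh}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title[Rational cuspidal exceptional curves]{On rational cuspidal exceptional curves and the Seiberg--Witten invariant of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\bc^3,0)$ be an isolated hypersurface singularity whose link $M$ is a rational homology sphere. A central problem of the theory of surface singularities is to recover the geometric genus $p_g$, or equivalently the Milnor number, from $M$. The classical candidate is the normalized Seiberg--Witten invariant
$$\fs(M):={\bf sw}(M)-(K^2+s)/8$$
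(see \ref{swc} for the notation). N\'emethi and Nicolaescu \cite{NN} conjectured that $p_g\leq \fs(M)$ for every analytic structure, with equality for hypersurfaces.

Rational cuspidal curves entered the subject through the counterexamples of Luengo, Melle-Hern\'andez and N\'emethi \cite{LMN}. These are superisolated singularities: the exceptional divisor of the minimal resolution is a rational cuspidal {\em plane} curve. All of them satisfy $p_g>\fs(M)$. This led Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN} to refine the difference $\fs(M)-p_g$ to a polynomial $N$, and to conjecture that $N$ has no positive coefficient.

For one cusp their conjecture was proved by Borodzik and Livingston \cite{BL}. Bodn\'ar and N\'emethi \cite{BN} deduced the case of two cusps and found a counterexample with three. They proposed the weaker statement $p_g\geq \fs(M)$ and checked it for all known curves. N\'emethi and Sigur\dh sson \cite{NS} showed that the geometric genus of a superisolated singularity is determined by the degree zero part $\bh^0(M)$ of the lattice cohomology. They also gave a hypersurface for which their formula fails but $p_g=\fs(M)$ holds.

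One might conclude from these results that $\fs(M)$ is at least a lower bound for $p_g$, or a reasonable approximation of it. However, a rational cuspidal plane curve has at most four cusps \cite{KP}, so superisolated singularities test only a small part of the picture. Our aim is to show what happens when the exceptional curve is not required to be planar.

Let $\rho_k$ be the constant term of $(1-t)(t^{-1}+1+t)^k$. These are the Riordan numbers $1,0,1,1,3,6,15,36,\ldots$ ($k\geq 0$).

\vspace{2mm}

\noindent{\bf Theorem 1.} {\em For every $n\geq 2$ there is an isolated hypersurface singularity $(X_n,0)\subset(\bc^3,0)$ with the following properties.

(a) The exceptional divisor of the minimal resolution is an irreducible rational curve of self-intersection $-n$, with $n$ ordinary cusps and one cusp of type $(n,8n-1)$. In particular, the link $M_n$ is a rational homology sphere.

(b) One has
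$$p_g=n+\tfrac{2}{3}\,n(n-1)(16n-5),\qquad
\fs(M_n)-p_g=7n+(-1)^n\,n(8n-1)\,\rho_{n-1}.$$

(c) As $n\to\infty$, \ $\fs(M_n)\sim(-3)^n\sqrt{3n/\pi}$.}

\vspace{2mm}

Thus {\em neither of the inequalities $p_g\leq\fs(M)$ and $p_g\geq\fs(M)$ holds for all hypersurfaces, even after adding an error term which is polynomial in the Milnor number}. The invariant $\fs(M)$ of a hypersurface can even be negative, and the number of cusps of an irreducible rational exceptional curve is unbounded.

The same construction rules out every formula based on $\bh^0$.

\vspace{2mm}

\noindent{\bf Theorem 2.} {\em For every $\nu\geq 2$ there are $\nu$ isolated hypersurface singularities in $(\bc^3,0)$ with pairwise different geometric genera, whose links have first homology $\bz/2$, the same value of $K^2+s$, and isomorphic graded $\bz[U]$-modules $\bh^0$ in each of the two $spin^c$ structures.}

\vspace{2mm}

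The proofs are organized as follows. Section 2 extends the definition of $N$ to non-planar exceptional curves. Section 3 contains the construction. The exceptional curve is a rational $n$-fold cyclic cover of a unicuspidal curve, branched {\em away from} the cusp, so the cusp is reproduced $n$ times. The Seiberg--Witten invariant then involves the $n$-th power $\Delta_0(t)^n$ of its Alexander polynomial, while the geometric genus involves $\Delta_0(t^n)$. Sections 4 and 5 contain the two computations.

We stress the limits of these results. They do not decide whether the link itself determines $p_g$, since the links in Theorem 2 are not homeomorphic. They also leave untouched the conjecture of \cite{BN}, which concerns plane curves only.

\section{The polynomial $N$ of a cuspidal exceptional curve}

\subsection{The Seiberg--Witten invariant.}\label{swc}
We denote by ${\bf sw}(M)$ the Seiberg--Witten invariant of the canonical $spin^c$ structure, with the sign convention of \cite{NN,FLMN}. Further, $K$ is the canonical cycle of a resolution and $s$ is the number of its exceptional components. The number $K^2+s$ does not depend on the resolution. By \cite{N}, $\fs(M)$ is the normalized Euler characteristic of the lattice cohomology of $M$. For a hypersurface with rational homology sphere link, Laufer's formula \cite{La2} reads
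\begin{equation}\label{mu}
\mu=12p_g+K^2+s.
\end{equation}

\subsection{Surgery along algebraic knots.}\label{surgery}
Consider a finite collection of cusps, that is, of irreducible plane curve germs. Let $\delta$ be the sum of their delta-invariants and $\Delta(t)$ the product of their Alexander polynomials. For the cusp $u^p=v^q$, called of type $(p,q)$, these invariants are
$$\frac{(p-1)(q-1)}{2}\qquad\mbox{and}\qquad
\Delta_{p,q}(t)=\frac{(1-t)(1-t^{pq})}{(1-t^p)(1-t^q)}.$$
We allow $q=1$, which means a smooth point. Write
$$\Delta(t)=1+\delta(t-1)+(t-1)^2\sum_{j=0}^{2\delta-2}q_jt^j.$$
The symmetry $\Delta(t)=t^{2\delta}\Delta(1/t)$ implies
\begin{equation}\label{sym}
\frac{\Delta(t)}{(1-t)^2}\equiv\sum_{j=0}^{2\delta-2}q_{2\delta-2-j}\,t^j \pmod{t^{2\delta-1}}.
\end{equation}

Let $M$ be obtained from $S^3$ by $(-n)$-surgery, $n>0$, along the connected sum of the knots of the cusps. We use two published results.

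\vspace{2mm}

\noindent{\bf Fact I} (\cite{NR}; see also \cite[\S3]{BN}). {\em One has $\fs(M)=\sum_{n\mid j}q_j$.}

\vspace{2mm}

\noindent{\bf Fact II} (\cite[\S3 and \S5]{BN}). {\em For each of the $n$ $spin^c$ structures, with their standard labels, the graded $\bz[U]$-module $\bh^0(M)$ depends only on $n$ and on the multiset of all entries $\geq 2$ in the multiplicity sequences of the cusps.}

\subsection{The definition of $N$.}\label{defN}
Suppose that a hypersurface singularity $(X,0)$ has a resolution $\tX\to X$ whose exceptional divisor is an irreducible rational cuspidal curve $C$, with $C^2=-n$ and $\delta\geq1$. A regular neighbourhood of $C$ is a $4$-ball with one $2$-handle, attached with framing $-n$ along the connected sum of the knots of the cusps. Hence the link is the manifold $M$ of \ref{surgery}, and $H_1(M,\bz)=\bz/n$.

Since $X$ is Gorenstein, $K=-(a+1)C$ for an integer $a$. Adjunction gives
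\begin{equation}\label{adj}
2\delta-2=an,\qquad K^2+s=1-n(a+1)^2.
\end{equation}
Let $F_l\subset\cO_{X,0}$ be the ideal of functions vanishing to order at least $l$ along $C$, and put $P(T)=\sum_l\dim(F_l/F_{l+1})\,T^l$. We define $N(T)=\sum_lN_lT^l$ by
\begin{equation}\label{N}
N(t^n)=\frac1n\sum_{\xi^n=1}\frac{\Delta(\xi t)}{(1-\xi t)^2}-P(t^n).
\end{equation}
For a superisolated singularity of degree $d$ one has $n=d$ and $P(T)=(1-T^d)/(1-T)^3$, so this is the polynomial introduced in \cite{FLMN}.

\subsection{Lemma.}\label{defect} {\em The geometric genus is the sum of the coefficients of $P$ in degrees $\leq a$, and
$$\fs(M)-p_g=N_0+N_1+\cdots+N_a.$$}

\begin{proof}
By \cite{La1}, $p_g$ is the dimension of the space of holomorphic $2$-forms on $\tX\setminus C$ modulo those which are holomorphic on $\tX$. The first space is a free $\cO_{X,0}$-module on a generator with divisor $-(a+1)C$. Hence $p_g=\dim\cO_{X,0}/F_{a+1}$.

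Since $2\delta-2=an$, Fact I and (\ref{sym}) show that $\fs(M)$ is the sum of the coefficients of $1,t^n,\ldots,t^{an}$ in $\Delta(t)/(1-t)^2$. The average in (\ref{N}) extracts precisely the terms whose exponent is divisible by $n$.
\end{proof}

\section{The construction}

Two familiar devices are used below. As in Luengo's superisolated singularities \cite{Lu}, terms of weight one more than the initial weight make the blown-up surface smooth at the cusps. As in the theory of splice type singularities of Neumann and Wahl \cite{NW}, an auxiliary variable turns a hypersurface into a complete intersection with better initial forms. The essential point here is the position of the branch points.

\subsection{The data.}\label{data}
Fix integers $n\geq2$, $b\geq1$ odd, and $m\geq 2b+2$. Give the variables $x,y,z,w$ the weights $2,b,1,m$, and put $g=y^2-x^b$. The substitution $x=\sigma^2$, $y=\sigma^b$ identifies $\bc[x,y,z]/(g)$ with $\bc[\sigma^2,\sigma^b,z]$.

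Choose positive integers $j,j'$ prime to $n$ with $j+j'=nm$, and distinct $\alpha,\alpha'\in\bc^*$. Assume that
\begin{equation*}
H(\sigma,z):=(z-\alpha\sigma)^j(z-\alpha'\sigma)^{j'}\ \in\ \bc[\sigma^2,\sigma^b,z].\tag{$*$}
\end{equation*}
Then $H=h(\sigma^2,\sigma^b,z)$ for some weighted homogeneous polynomial $h(x,y,z)$ of weight $nm$. For $\lambda\in\bc$ set
\begin{equation}\label{f}
f=(y^2-x^b-z^{2b+1})^n-h(x,y,z)-\lambda z^{nm+1},\qquad X=\{f=0\}.
\end{equation}

\subsection{Proposition.}\label{main} {\em For all but at most two values of $\lambda$, the germ $(X,0)$ is an isolated singularity with the following properties.

(a) The exceptional divisor of its minimal resolution is an irreducible rational cuspidal curve $C$ with $C^2=-n$.

(b) The cusps of $C$ are $n$ points of type $(2,b)$, one of type $(n,j)$ and one of type $(n,j')$.

(c) In the notation of \ref{defN}, $a=b-3+(n-1)m$ and
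$$P(T)=\frac{1+T^b}{(1-T)(1-T^2)}\,\sum_{i=0}^{n-1}T^{im}.$$}

\begin{proof}
{\em Step 1. The weighted blow-up.} The surface $X$ is isomorphic to the complete intersection
\begin{equation}\label{ci}
g=z^{2b+1}+w,\qquad w^n=h+\lambda z^{nm+1}
\end{equation}
in $\bc^4$. Define $\cX\subset(\bc^4\setminus\{0\})\times\bc$, with last coordinate $\tau$, by $\Phi_1=\Phi_2=0$, where
$$\Phi_1=g-\tau z^{2b+1}-\tau^{m-2b}w,\qquad \Phi_2=w^n-h-\lambda\tau z^{nm+1}.$$
The group $\bc^*$ acts on $\cX$ with weights $(2,b,1,m,-1)$. The quotient $\tX$ is a closed subspace of the weighted blow-up of $\bc^4$. The map
$$(x,y,z,w,\tau)\mapsto(\tau^2x,\tau^by,\tau z,\tau^mw)$$
induces a proper morphism $\tX\to X$, which is an isomorphism over $X\setminus\{0\}$. The fibre over $0$ is supported on $C:=\{\tau=0\}=\{\tau=g=w^n-h=0\}$.

At a point of $C$ we write $(x,y)=(\sigma^2,\sigma^b)$. Then $w^n=H(\sigma,z)$, so $(\sigma,z)\neq(0,0)$. If $z\neq0$ the stabilizer is trivial, since $z$ has weight one. If $\sigma\neq0$ it is trivial as well, since $x$ and $y$ have coprime weights. Thus the action is free and $\cX\to\tX$ is a principal $\bc^*$-bundle. Where $z\neq0$, we identify $\tX$ with the slice $z=1$.

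\vspace{1mm}

{\em Step 2. The local structure along $C$.} Where $\sigma\neq0$, we extend $\sigma$ to a local branch of $\sqrt x$ and use $(\sigma,g)$ as coordinates in place of $(x,y)$. Recall that $m-2b\geq2$. There are three kinds of points.

(i) $\sigma\neq0$ and $H\neq0$. Then $w\neq0$, and the Jacobian determinant of $(\Phi_1,\Phi_2)$ with respect to $(g,w)$ is $nw^{n-1}\neq0$. So $(\sigma,z,\tau)$ are coordinates on $\cX$, and both $\tX$ and $C$ are smooth.

(ii) $\sigma=0$. We take $z=1$. Then $w^n=1$, which gives $n$ points. The Jacobian determinant with respect to $(\tau,w)$ is $-nw^{n-1}\neq0$. So $\tX$ is smooth with coordinates $(x,y)$, and $C$ has the equation $y^2=x^b$.

(iii) $H=0$. Then $\sigma z\neq0$ and $w=0$, which gives two points. We take $z=1$. The Jacobian determinant with respect to $(g,\tau)$ is $-\lambda-\partial h/\partial g$. After excluding at most two values of $\lambda$, it is nonzero at both points. So $\tX$ is smooth with coordinates $(\sigma,w)$, and $C$ has the equation $w^n=H(\sigma,1)$. These are cusps of types $(n,j)$ and $(n,j')$.

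Hence $C$ is reduced and $\tX$ is smooth along $C$. By properness, $(X,0)$ is an isolated singularity and $\tX$ is a resolution. This also proves (b).

\vspace{1mm}

{\em Step 3. The curve $C$.} The function $\sigma/z$ presents the normalization of $C$ as an $n$-fold cyclic cover of $\bp^1$, totally ramified over the two zeros of $H$ and unramified elsewhere. Therefore $C$ is irreducible and rational.

The pull-back of the function $z$ to $\tX$ is $\tau z$, with divisor $C+\{z=0\}$. By (i), the second summand meets $C$ transversally in $n$ points. Since the intersection number of this divisor with $C$ is zero, $C^2=-n$. In particular, the resolution is minimal. This proves (a).

\vspace{1mm}

{\em Step 4. The filtration.} By (b),
$$2\delta-2=n(b-1)+(n-1)(nm-2)-2=n\big(b-3+(n-1)m\big),$$
which gives $a$.

The initial forms of the equations (\ref{ci}) are $g$ and $w^n-h$. They form a regular sequence. So the graded ring of $\cO_{X,0}$ for the weight filtration is
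$$G=\bc[x,y,z,w]/(g,\,w^n-h).$$
This ring is Cohen--Macaulay, and its punctured spectrum is a $\bc^*$-bundle over the integral curve $C$. Hence $G$ is a domain.

A function with nonzero initial form $\varphi\in G_l$ pulls back to $\tau^l(\varphi+\tau(\cdots))$, and $\varphi$ does not vanish identically on $C$. Its order along $C$ is therefore $l$. So the weight filtration coincides with $\{F_l\}$, and
$$P(T)=\frac{(1-T^{2b})(1-T^{nm})}{(1-T)(1-T^2)(1-T^b)(1-T^m)}.$$
This proves (c).
\end{proof}

\subsection{Remark.}\label{why}
The source of the discrepancy between $\fs(M)$ and $p_g$ can be seen directly. Put $\Delta_0=\Delta_{2,b}$ and
$$Z(t)=\frac{\Delta_{n,j}(t)\,\Delta_{n,j'}(t)}{(1-t)^2}=\frac{1}{(1-t^n)^2}\sum_{0\leq i,i'<n}t^{ij+i'j'}.$$
The exponent $ij+i'j'$ is divisible by $n$ exactly when $i=i'$. Hence \ref{main}(c) says that $P(t^n)=\Delta_0(t^n)\cdot\frac1n\sum_\xi Z(\xi t)$, and (\ref{N}) becomes
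$$N(t^n)=\frac1n\sum_{\xi^n=1}\big(\Delta_0(\xi t)^n-\Delta_0(t^n)\big)\,Z(\xi t).$$
In particular, if $n$ is prime then $\fs(M)\equiv p_g\pmod n$ for all the singularities of \ref{main}.

\section{Curves with many cusps. The proof of Theorem 1}

\subsection{The singularities $X_n$.}\label{Xn}
In \ref{data} take
$$b=3,\qquad m=8,\qquad H=(z+\sigma)^{8n-1}\big(z-(8n-1)\sigma\big).$$
The coefficient of $\sigma z^{8n-1}$ in $H$ is zero, which is all that $(*)$ requires when $b=3$. Let $X_n$ be the singularity (\ref{f}) for a general $\lambda$. Part (a) of Theorem 1 follows from \ref{main}. Moreover $a=8(n-1)$ and
\begin{equation}\label{Pn}
P(T)=\frac{1-T+T^2}{(1-T)^2}\,\sum_{i=0}^{n-1}T^{8i}.
\end{equation}
The first factor is $1+\sum_{l\geq1}lT^l$. By \ref{defect},
$$p_g=\sum_{i=0}^{n-1}\Big(1+\frac{8i(8i+1)}{2}\Big)=n+\tfrac23\,n(n-1)(16n-5).$$
From (\ref{mu}) and (\ref{adj}) we also get $\mu=64n^3-56n^2+3n+1$.

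To describe $N$, define integers $c_r$ and $u_k$ by
$$\psi_n(t):=(t-1+t^{-1})^n=\sum_{r=-n}^nc_rt^r,\qquad u_k=\sum_{r\geq k}c_r.$$
Note that $c_{-r}=c_r$ and $\sum_rc_r=1$.

\subsection{Proposition.}\label{Nn} {\em For the singularity $X_n$ one has
$$N(T)=\frac{1}{1-T}\sum_{i=0}^{n-1}\Big((u_{n-i}-1)\,T^{8i}-(u_{i+1}-1)\,T^{8i+1}\Big).$$
This is a polynomial of degree at most $a$. In particular, $\fs(M_n)-p_g=N(1)$.}

\begin{proof}
Here $\Delta(t)=t^n\psi_n(t)\,\Delta_{n,8n-1}(t)$, so
$$\frac{\Delta(t)}{(1-t)^2}=\frac{1}{1-t^n}\sum_{i=0}^{n-1}\sum_{r=-n}^n c_r\,\frac{t^{\,n(8i+1)+r-i}}{1-t}.$$
Put $T=t^n$. The part of $t^e/(1-t)$ with exponents divisible by $n$ is $T^{\lceil e/n\rceil}/(1-T)$. For the exponents above,
$$\lceil e/n\rceil=8i+1+\lceil (r-i)/n\rceil.$$
The last term equals $1$ if $r\geq i+1$, equals $-1$ if $r\leq -(n-i)$, and vanishes otherwise. The sums of the $c_r$ over the first two ranges are $u_{i+1}$ and $u_{n-i}$. Hence the average in (\ref{N}) equals
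$$\frac{1}{(1-T)^2}\sum_{i=0}^{n-1}T^{8i+1}\Big(1+u_{i+1}(T-1)+u_{n-i}(T^{-1}-1)\Big).$$
The series (\ref{Pn}) is the same expression with every $u_k$ replaced by $1$. Subtraction gives the stated formula.

The sum in that formula vanishes at $T=1$ and has degree at most $8(n-1)+1$. So $N$ is a polynomial of degree at most $a$, and \ref{defect} applies.
\end{proof}

\subsection{The value $N(1)$.}\label{N1}
Differentiating the sum in \ref{Nn} at $T=1$, we get
\begin{equation}\label{sum}
N(1)=\sum_{k=1}^n(u_k-1)(16k-8n-7).
\end{equation}
Set $A=\sum_{r>0}rc_r$ and $B=\sum_{r>0}r^2c_r$. Then
$$\sum_{k=1}^nu_k=A,\qquad \sum_{k=1}^nku_k=\frac{A+B}{2},\qquad \sum_{k=1}^n(16k-8n-7)=n.$$
Both $A$ and $B$ can be read from the identity
\begin{equation}\label{der}
t\,\psi_n'(t)=n\,(t-t^{-1})\,\psi_{n-1}(t).
\end{equation}
Differentiating (\ref{der}) at $t=1$ gives $\sum_rr^2c_r=2n$, that is, $B=n$.

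Let $c'_r$ be the coefficients of $\psi_{n-1}$. By (\ref{der}), $rc_r=n(c'_{r-1}-c'_{r+1})$. Summing over $r\geq1$, we get $A=n(c_0'+c_1')$. Now $c_0'+c_1'$ is the constant term of $(1+t)\psi_{n-1}(t)$, and the substitution $t\mapsto-t$ shows that it equals $(-1)^{n-1}\rho_{n-1}$. Therefore (\ref{sum}) becomes
$$N(1)=8(A+n)-(8n+7)A-n=7n+(-1)^n\,n(8n-1)\,\rho_{n-1}.$$
This completes the proof of part (b).

\subsection{The asymptotics.}
By definition,
$$\rho_k=\frac1\pi\int_0^\pi(1+2\cos\theta)^k(1-\cos\theta)\,d\theta.$$
On $[0,\pi]$ the function $|1+2\cos\theta|$ attains its maximum only at $\theta=0$. There $1+2\cos\theta=3\exp(-\theta^2/3+O(\theta^4))$. Laplace's method gives
$$\rho_k\sim\frac{3^k}{2\pi}\int_0^\infty\theta^2e^{-k\theta^2/3}\,d\theta=\frac{3^{k+3/2}}{8\sqrt\pi\,k^{3/2}}.$$
Substituting this in (b), we obtain $\fs(M_n)\sim(-3)^n\sqrt{3n/\pi}$. Theorem 1 is proved.

\subsection{Examples ($n$ small).}
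The first values are the following.

\begin{center}
\begin{tabular}{c|rrrrrrr}
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$p_g$ & 38 & 175 & 476 & 1005 & 1826 & 3003 & 4600\\
$\fs(M_n)$ & 52 & 127 & 628 & 455 & 3560 & $-2723$ & 22800
\end{tabular}
\end{center}

For $n=2$ the exceptional curve has three cusps, of types $(2,3)$, $(2,3)$ and $(2,15)$, and $N(T)=2(T+T^2+\cdots+T^7)$. So every nonzero coefficient has the sign opposite to the one conjectured in \cite{FLMN} for plane curves.

In general, \ref{Nn} gives $N_0=0$ and $N_1=1-u_1=(1+c_0)/2$, where $(-1)^nc_0$ is the central coefficient of $(1+t+t^2)^n$. Hence the exponential growth is already present in the first nontrivial coefficient of $N$.

\section{Double covers. The proof of Theorem 2}

\subsection{The singularities $Y_{i,k}$.}
Let $i\geq0$ and $k\geq2i+2$, and put $r=i+k$. In \ref{data} take
$$n=2,\qquad b=2i+1,\qquad m=j=j'=2k+1,\qquad H=(z^2-\sigma^2)^m.$$
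Then $m\geq 2b+2$, and $(*)$ holds with $h=(z^2-x)^m$. In the coordinates $(\sigma,g,z)$ the function $h$ does not depend on $g$, so Step 2 of \ref{main} allows $\lambda=1$. We obtain the isolated singularities
$$Y_{i,k}:\qquad (y^2-x^{2i+1}-z^{4i+3})^2=(z^2-x)^{2k+1}+z^{4k+3}.$$

\subsection{Proposition.}\label{Y} {\em (a) The link of $Y_{i,k}$ has first homology $\bz/2$ and $K^2+s=1-8r^2$. Its modules $\bh^0$ depend only on $r$.

(b) $p_g(Y_{i,k})=r(r+1)+i^2+k^2$.}

\begin{proof}
By \ref{main}, the exceptional curve has self-intersection $-2$, two cusps of type $(2,2i+1)$ and two of type $(2,2k+1)$. Together, their multiplicity sequences contain the entry $2$ exactly $2r$ times, and no larger entry. Also $a=2r-1$. Now (a) follows from (\ref{adj}) and Fact II.

For (b), we have
$$P(T)=\frac{(1+T^{2i+1})(1+T^{2k+1})}{(1-T)(1-T^2)}.$$
Let $S(L)$ be the sum of the coefficients of $1/((1-T)(1-T^2))$ in degrees $\leq L$. It equals $\lfloor(L+2)^2/4\rfloor$ for $L\geq-2$, and it is zero for $L<0$. By \ref{defect},
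$$p_g=S(2r-1)+S(2k-2)+S(2i-2)+S(-3)=r(r+1)+k^2+i^2.\qedhere$$
\end{proof}

\subsection{End of the proof.}
Given $\nu$, set $r=3\nu-1$. For $i=0,\ldots,\nu-1$ the integer $k=r-i$ satisfies $k\geq2i+2$. By \ref{Y}(a), the $\nu$ singularities $Y_{i,r-i}$ share the topological invariants listed in Theorem 2. Their geometric genera are
$$p_g(Y_{i,r-i})=r(2r+1)-2i(r-i).$$
These are strictly decreasing in $i$, because $i<r/2$. This proves Theorem 2.

\subsection{Remark.}
As $\nu\to\infty$, the ratio of the smallest to the largest of these genera tends to $7/9$. So $\bh^0$, $H_1$ and $K^2+s$ do not determine the geometric genus of a hypersurface even to leading order.

\begin{thebibliography}{99}

\bibitem{BN} J. Bodn\'ar and A. N\'emethi, Lattice cohomology and rational cuspidal curves, {\em Math. Res. Lett.} 23 (2016); arXiv:1405.0437.

\bibitem{BL} M. Borodzik and C. Livingston, Heegaard Floer homology and rational cuspidal curves, {\em Forum Math. Sigma} 2 (2014); arXiv:1304.1062.

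\bibitem{FLMN} J. Fern\'andez de Bobadilla, I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi, On rational cuspidal projective plane curves, {\em Proc. London Math. Soc.} 92 (2006); arXiv:math/0410611.

\bibitem{KP} M. Koras and K. Palka, Complex planar curves homeomorphic to a line have at most four singular points, {\em J. Math. Pures Appl.} 158 (2022).

\bibitem{La1} H. Laufer, On rational singularities, {\em Amer. J. Math.} 94 (1972).

\bibitem{La2} H. Laufer, On $\mu$ for surface singularities, {\em Proc. Sympos. Pure Math.} 30 (1977).

\bibitem{Lu} I. Luengo, The $\mu$-constant stratum is not smooth, {\em Invent. Math.} 90 (1987).

\bibitem{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi, Links and analytic invariants of superisolated singularities, {\em J. Algebraic Geom.} 14 (2005); arXiv:math/0312416.

\bibitem{N} A. N\'emethi, The Seiberg--Witten invariants of negative definite plumbed 3-manifolds, {\em J. Eur. Math. Soc.} 13 (2011); arXiv:1003.1254.

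\bibitem{NN} A. N\'emethi and L. I. Nicolaescu, Seiberg--Witten invariants and surface singularities, {\em Geom. Topol.} 6 (2002); arXiv:math/0111298.

\bibitem{NR} A. N\'emethi and F. Rom\'an, The lattice cohomology of $S^3_{-d}(K)$, {\em Contemp. Math.} 566 (2012).

\bibitem{NS} A. N\'emethi and B. Sigur\dh sson, The geometric genus of hypersurface singularities, {\em J. Eur. Math. Soc.} 18 (2016); arXiv:1310.1268.

\bibitem{NW} W. D. Neumann and J. Wahl, Complex surface singularities with integral homology sphere links, {\em Geom. Topol.} 9 (2005); arXiv:math/0301165.

\end{thebibliography}

\end{document}
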